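\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theorembis}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Hermite Series with Arbitrary Independent Coefficients]{Almost Sure Uniform Convergence of Hermite Series with Arbitrary Independent Coefficients}
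\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when a series of Hermite functions on $\R^d$, $d\geq1$, with arbitrary independent symmetric coefficients converges uniformly with probability one. The answer is a three-series theorem: a truncation condition, a Salem--Zygmund condition at every turning point, and a Borel--Cantelli condition at infinity. A characterization was previously known for $d\geq2$ and Gaussian coefficients of equal variance in each eigenspace. For Gaussian series we also compute the expected supremum up to a constant factor. In contrast with trigonometric series, no entropy integral is needed, because concentration at the turning points rules out arithmetic effects. The same criterion holds for anharmonic oscillators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the results}

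Let $(h_n)_{n\in\N}$, with $\N=\{0,1,\dots\}$, be the $L^2(\R)$-normalized Hermite functions. The products $h_\alpha(x)=h_{\alpha_1}(x_1)\cdots h_{\alpha_d}(x_d)$ form the standard eigenbasis of $-\Delta+|x|^2$ on $\R^d$. The eigenvalue of $h_\alpha$ is $2|\alpha|+d$, where $|\alpha|=\alpha_1+\dots+\alpha_d$. Given independent symmetric real random variables $Z_\alpha$, we ask when
\begin{equation}\label{series}
\sum_{\alpha\in\N^d}Z_\alpha h_\alpha
\end{equation}
almost surely converges in $L^\infty(\R^d)$. Partial sums are taken over $|\alpha|\leq N$; by symmetry, any other fixed order leads to the same notion. The main cases are $Z_\alpha=c_\alpha g_\alpha$ and $Z_\alpha=c_\alpha\ep_\alpha$, where the $c_\alpha$ are real numbers, the $g_\alpha$ are standard Gaussian variables and the $\ep_\alpha$ are random signs.

For trigonometric series the question goes back to Paley and Zygmund \cite{PZ}. Salem and Zygmund \cite{SZ} found the sufficient condition
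\[
\sum_{\ell\geq2}\frac1{\ell\sqrt{\log\ell}}\Big(\sum_{n\geq\ell}c_n^2\Big)^{1/2}<+\infty .
\]
It is necessary under monotonicity assumptions (see \cite{MS}), but not in general. The exact criterion is an entropy condition, which is sensitive to the arithmetic of the frequencies. It is due to Dudley \cite{Du} and Fernique \cite{Fe} for Gaussian coefficients, and to Marcus and Pisier \cite{MP} for signs. General independent symmetric coefficients were treated by Talagrand \cite[Chapter 7]{Ta}. These results rest on translation invariance.

Random series of eigenfunctions serve as initial data for dispersive equations (see \cite{BTT} for the series \eqref{series} with $d=1$). This has motivated the search for Paley--Zygmund theorems without translation invariance \cite{AT,Tz,BL,Im19,Im22}. To describe what is known for \eqref{series}, write $f=\sum c_\alpha h_\alpha$ and $f_n=\sum_{|\alpha|=n}c_\alpha h_\alpha$. Sufficient conditions were given in \cite{IRT} in terms of $\max_{|\alpha|=n}|c_\alpha|$. They are suited to coefficients that satisfy the squeezing condition of \cite{PRT},
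\begin{equation}\label{squeeze}
\max_{|\alpha|=n}c_\alpha^2\leq K(1+n)^{1-d}\|f_n\|_{L^2}^2 .
\end{equation}
The closest earlier result is due to Imekraz and Latocca \cite{IL}. They proved that if $d\geq2$ and $c_\alpha$ depends only on $|\alpha|$, then $\sum c_\alpha g_\alpha h_\alpha$ almost surely converges in $L^\infty(\R^d)$ if and only if
\begin{equation}\label{sz}
\sum_{\ell\geq2}\frac1{\ell\sqrt{\log\ell}}\Big(\sum_{n\geq\ell}\frac{\|f_n\|_{L^2}^2}{n^{d/2}}\Big)^{1/2}<+\infty .
\end{equation}
These works rely on the spectral function of a whole eigenspace, and so they do not see the individual coefficients. To our knowledge, no explicit characterization was available for general coefficients, even for $d=1$.

We give such a characterization. It requires some notation. Set
\begin{gather*}
M_\alpha=\prod_{i=1}^d(2\alpha_i+1)^{-1/12},\qquad \kappa(n)=\big\lfloor(2n+1)^{2/3}\big\rfloor,\\
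\kappa(\alpha)=(\kappa(\alpha_1),\dots,\kappa(\alpha_d)).
\end{gather*}
For $k\in\N^d$, let $A_k$ be the set of $\alpha$ such that $\kappa(\alpha_i)\geq k_i$ for all $i$. For $\alpha\in A_k$, put
\[
w_k(\alpha)=\prod_{i=1}^d\big(1+\kappa(\alpha_i)-k_i\big)^{-1/4},\qquad
\rho_k(\alpha)=\max_{1\leq i\leq d}\big(1+\kappa(\alpha_i)-k_i\big),
\]
and let $A_k(r)=\{\alpha\in A_k:\rho_k(\alpha)\geq r\}$. Note that $w_k(\alpha)\leq\rho_k(\alpha)^{-1/4}$.

These quantities have a simple meaning. One has $M_\alpha\simeq\|h_\alpha\|_\infty$. If the orthant $\R_+^d$ is cut into the cells $\prod_i[k_i^{3/4},(k_i+1)^{3/4}]$, then $\kappa(\alpha)$ labels the cell that contains the turning point of $h_\alpha$, and $M_\alpha w_k(\alpha)$ is the size of $h_\alpha$ on the cell $k$.

To a family $\eta=(\eta_\alpha)$ of independent, symmetric, square integrable variables we attach
\begin{equation}\label{defS}
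\begin{gathered}
\sigma_k(r)=\Big(\sum_{\alpha\in A_k(r)}w_k(\alpha)^2\,\E[\eta_\alpha^2]\Big)^{1/2},\qquad
S_k=\sum_{r\geq1}\frac{\sigma_k(r)}{r\sqrt{\log(1+r)}},\\
Y_k=\sum_{\alpha\in A_k}w_k(\alpha)\eta_\alpha .
\end{gathered}
\end{equation}
The scalar series $Y_k$ converges whenever $S_k$ is finite, and its standard deviation is $\sigma_k:=\sigma_k(1)\leq S_k$. Our main result is the following.

\begin{theorembis}\label{teo}
Let $d\geq1$ and let $(Z_\alpha)_{\alpha\in\N^d}$ be independent symmetric real random variables. Define $S_k$ and $Y_k$ by \eqref{defS} with $\eta_\alpha=M_\alpha Z_\alpha\one_{\{M_\alpha|Z_\alpha|\leq1\}}$. The following statements are equivalent:
\begin{enumerate}[(i)]
\item the three conditions below hold:
\begin{gather}
\sum_{\alpha\in\N^d}\P\big(M_\alpha|Z_\alpha|>1\big)<+\infty,\label{c1}\\
S_k<+\infty\ \text{ for all }k\in\N^d\qquad\text{and}\qquad\lim_{|k|\to\infty}S_k=0,\label{c2}\\
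\sum_{k\in\N^d}\P\big(|Y_k|>\delta\big)<+\infty\ \text{ for all }\delta>0;\label{c3}
\end{gather}
\item the series $\sum Z_\alpha h_\alpha$ almost surely converges in $L^\infty(\R^d)$.
\end{enumerate}
\end{theorembis}

No assumption is made on the moments, the laws or the relative sizes of the $Z_\alpha$. In the two classical cases the criterion can be read directly on the sequence $(c_\alpha)$.

\begin{theo}\label{thm.gauss}
Let $(c_\alpha)$ be real numbers. Define $\sigma_k$ and $S_k$ by \eqref{defS} with $\E[\eta_\alpha^2]=M_\alpha^2c_\alpha^2$.
\begin{enumerate}[(a)]
\item The series $\sum c_\alpha g_\alpha h_\alpha$ almost surely converges in $L^\infty(\R^d)$ if and only if \eqref{c2} holds and $\sum_k\exp(-\delta/\sigma_k^2)<+\infty$ for all $\delta>0$.
\item If finitely many $c_\alpha$ are nonzero and $(\sigma_m^*)_{m\geq1}$ is the non-increasing rearrangement of $(\sigma_k)$, then, with constants depending only on $d$,
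\begin{equation}\label{twosided}
\E\Big\|\sum_\alpha c_\alpha g_\alpha h_\alpha\Big\|_\infty\simeq\sup_{k\in\N^d}S_k+\sup_{m\geq1}\sigma_m^*\sqrt{\log(1+m)} .
\end{equation}
\item The series $\sum c_\alpha\ep_\alpha h_\alpha$ almost surely converges in $L^\infty(\R^d)$ if and only if \eqref{c2} holds and $\sum_k\exp(-\delta/\sigma_{k,\delta}^2)<+\infty$ for all $\delta>0$. Here $\sigma_{k,\delta}$ is the $\ell^2$-distance from $(w_k(\alpha)M_\alpha c_\alpha)_{\alpha\in A_k}$ to the $\ell^1$-ball of radius $\delta$.
\end{enumerate}
\end{theo}

We mention two consequences. For $d=1$, the sufficient condition of \cite[Theorem 2.6]{IRT} reads $\sum n^{-1/6}(\log n)^ac_n^2<+\infty$ for some $a>1$, with subgaussian variables. In fact no logarithm is needed.

\begin{coro}\label{cor1}
If $\sum\E[\min(1,M_\alpha^2Z_\alpha^2)]<+\infty$, then \eqref{series} almost surely converges in $L^\infty(\R^d)$. In particular this holds for $Z_\alpha=c_\alpha\xi_\alpha$ when the $\xi_\alpha$ are i.i.d.\ symmetric with finite variance and $\sum(1+|\alpha|)^{-1/6}c_\alpha^2<+\infty$. In every dimension, this last weight cannot be replaced by one that is $o(|\alpha|^{-1/6})$.
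\end{coro}

The second consequence contains the result of \cite{IL} quoted above and extends it to $d=1$.

\begin{coro}\label{cor2}
Let $d\geq1$, and let $Z_\alpha=c_\alpha g_\alpha$ or $Z_\alpha=c_\alpha\ep_\alpha$. For arbitrary $(c_\alpha)$, condition \eqref{sz} is necessary for the almost sure convergence of \eqref{series} in $L^\infty(\R^d)$. It is sufficient if $d\geq2$ and \eqref{squeeze} holds, or if $d=1$ and $c_n^2\leq\frac Kn\sum_{n/2\leq m\leq n}c_m^2$ for all $n\geq1$.
\end{coro}

The criterion is not special to the quadratic potential.

\begin{theo}\label{thm.V}
Let $V\in C^2(\R)$ be even and convex, with $V(0)=0$ and $V>0$ elsewhere. Assume that $V'(x)\simeq x^{\gamma-1}$ for $x\geq1$, where $\gamma>1$, and put $s=\frac{3\gamma}{\gamma+2}\in(1,3)$. Let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $-\frac{\mathrm{d}^2}{\mathrm{d}x^2}+V$, and let $h_n$ be the real normalized eigenfunctions. Then Theorems \ref{teo} and \ref{thm.gauss} hold for the products $h_\alpha$, with
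\[
\kappa(n)=\lfloor\lambda_n^{1/s}\rfloor,\qquad M_\alpha=\|h_\alpha\|_\infty,
\]
and with constants depending on $d$ and $V$.
\end{theo}

\begin{rema}
The majorizing measure theorem (see \cite{Ta}) and the Bernoulli theorem \cite{BeL} characterize the boundedness of every Gaussian or Bernoulli process, through the existence of suitable partitions and decompositions. Our results are explicit, in the way that the Dudley--Fernique and Marcus--Pisier theorems are for Fourier series, and we use neither of these two general theorems.
\end{rema}

\begin{rema}
For $d\geq2$, our criterion concerns the product basis; we make no claim about other eigenbases. Also, it is shown in \cite{IL} that, for the coefficients considered there, convergence on the unit sphere implies convergence on $\R^d$. For general coefficients, even convergence on every compact set is not enough (see Section \ref{examples}).
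\end{rema}

\subsection{Sketch of the proof of Theorem \ref{teo}}

We work in the setting of Theorem \ref{thm.V}. The Hermite case is $V(x)=x^2$, $s=\frac32$. We only use that $M_\alpha=\prod_iM_{\alpha_i}$ with $M_n\simeq\|h_n\|_\infty$, and we put $\varphi_\alpha=h_\alpha/M_\alpha$.

For $k\in\N$, define $z_k\geq0$ by $V(z_k)=k^s$, and set $I_k=[z_k,z_{k+1}]$ and $\tau_k=z_{k+1}-z_k$. For $k\in\N^d$, set $I_k=I_{k_1}\times\dots\times I_{k_d}$. For $x\geq1$ we have $V(x)\simeq x^\gamma$, and hence $V'(x)\simeq V(x)^{3(s-1)/(2s)}$. The mean value theorem then gives
\begin{equation}\label{geom}
\tau_k\simeq(1+k)^{(1-s)/2},\qquad\sup_{|x|\leq z_k+3\tau_k}|V'(x)|\lesssim\tau_k^{-3}\qquad(k\in\N).
\end{equation}
We need the following form of the classical Airy estimates (see \cite{Mu,Sz} for Hermite functions).

\begin{prop}\label{airy}
There is $c>0$ such that the following holds for all $n,k\in\N$, with $j=\kappa(n)-k$. If $j\geq0$, then
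\begin{gather}
\sup_{I_k}|\varphi_n|\lesssim(1+j)^{-1/4},\qquad\tau_k\sup_{I_k}|\varphi_n'|\lesssim(1+j)^{2-1/4},\label{up}\\
\frac1{\tau_k}\int_{I_k}|\varphi_n|\gtrsim(1+j)^{-1/4}.\label{low}
\end{gather}
If $j<0$, then
\begin{equation}\label{forb}
\sup_{I_k}\big(|\varphi_n|+\tau_k|\varphi_n'|\big)\lesssim e^{-c|j|}.
\end{equation}
\end{prop}

Call a family $(\eta_\alpha)$ of independent symmetric variables \emph{$b$-tame} if $|\eta_\alpha|\leq b$ for all $\alpha$, or if every $\eta_\alpha$ is Gaussian with variance at most $b^2$. Theorem \ref{teo} follows by truncation from the next estimate.

\begin{prop}\label{quant}
Let $(\eta_\alpha)$ be $b$-tame, with finitely many nonzero terms, and set
\[
\cE=\E\Big\|\sum_\alpha\eta_\alpha\varphi_\alpha\Big\|_\infty,\quad\cS=\sup_kS_k,\quad\cB=\inf\Big\{u>0:\sum_k\P(|Y_k|>u)\leq\tfrac14\Big\}.
\]
Then $\cE+b\simeq\cS+\cB+b$.
\end{prop}

The upper bound for $\cE$ uses the doubly exponential blocks of \cite{SZ} in each cell, starting at a scale that depends on the cell. The lower bound has three ingredients.
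\begin{itemize}
\item \emph{Reduction to a stationary process.} In \cite{Im22,IL} this is done by comparing Dudley pseudo-distances, by means of the spectral function. We use instead a one-dimensional wave equation, in the spirit of the generalized translations of Delsarte and Levitan \cite{Le}. It turns the series on one cell into a random trigonometric series, with no error term.
\item \emph{Turning points exclude lacunarity.} Suppose that a unit window of high frequencies carried a large part of the variance of this trigonometric series. The corresponding eigenfunctions have nearby turning points, where their contribution would be larger by a power of the frequency. Hence, if the series is bounded on all of $\R^d$, its local spectral measures are spread out. For such measures the Salem--Zygmund condition is necessary.
\item \emph{Independence of distant cells.} Up to a term controlled by $S_k$, the variable $Y_k$ only involves eigenfunctions whose turning point is near the cell $k$. This gives the Borel--Cantelli condition.
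\end{itemize}

Section \ref{examples} contains two examples. Section \ref{proofteo} proves Proposition \ref{quant} and Theorem \ref{teo}, assuming Proposition \ref{airy}, which is proved in Section \ref{proofairy}. Appendix \ref{anxA} deduces Theorem \ref{thm.gauss} and the corollaries. Appendices \ref{anxB} and \ref{anxC} prove two lemmas. Since all this is done for a general $V$, Theorem \ref{thm.V} is proved at the same time.

Implicit constants depend only on $d$ and $V$. For $p<\infty$, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, while $\|\cdot\|_\infty$ is the supremum norm in the space variable.

\section{Two examples}\label{examples}

In this section $d=1$ and $V(x)=x^2$.

\subsection{Condition \eqref{c3} is needed}
Let $n_m=8^m$ for $m\geq1$, so that $\kappa(n_{m+1})\geq3\kappa(n_m)$. Proposition \ref{airy} gives $\sum_m|\varphi_{n_m}(x)|\lesssim1$ on $\R$. Hence $\sum t_m\varphi_{n_m}$ converges uniformly if and only if $t_m\to0$, and its partial sums are uniformly bounded if $(t_m)$ is bounded.

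Take $t_m=(\log(1+m))^{-1/2}$. Condition \eqref{c2} holds, since $\sigma_k(r)\lesssim r^{-1/4}\max\{t_m:\kappa(n_m)\geq k\}$. The series $\sum t_m\ep_m\varphi_{n_m}$ converges uniformly. On the other hand, $\limsup|t_mg_m|=\sqrt2$ almost surely. So $\sum t_mg_m\varphi_{n_m}$ has uniformly bounded partial sums, and converges uniformly on compact sets by \eqref{up}, but does not converge uniformly on $\R$.

Two features of random Fourier series thus fail for Hermite series: the equivalence of boundedness and uniform convergence (Billard's theorem), and the equivalence of signs and Gaussian variables (see \cite{MP} for both).

\subsection{The shifted sums $S_k$ are needed}
Fix large integers $J$ and $K$. For each $2\leq j\leq J$, choose one index $n$ with $\kappa(n)=K+j$ and set $M_nc_n=j^{-1/4}/\log j$. All other coefficients are zero. Comparison with integrals gives
\[
\sigma_K(r)^2\gtrsim\frac1{\log r}\quad(2\leq r\leq\sqrt J),\qquad\sigma_k^2\lesssim\frac1{\log(2+|k-K|)}\quad(k\in\N).
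\]
Thus $S_K\gtrsim\log\log J$, while the second term in \eqref{twosided} is bounded independently of $J$ and $K$. Moreover $S_0\to0$ as $K\to\infty$ with $J$ fixed. Therefore $\sup_kS_k$ cannot be replaced in \eqref{twosided} by $S_0$, which is the one-dimensional counterpart of \eqref{sz}.

\section{Proof of Theorem \ref{teo}}\label{proofteo}

\subsection{Preliminaries}

We recall some facts about independent symmetric variables $\eta_\alpha$ and vectors $v_\alpha$ in a Banach space $B$ (see \cite[Chapters 2, 4 and 6]{LT}).

The norm of $\sum t_\alpha\eta_\alpha v_\alpha$ in $L^p(\Omega,B)$ is a convex function of $(t_\alpha)$ and is even in each variable. It is therefore non-decreasing in each $|t_\alpha|$; this is the contraction principle. If $\mu$ is a probability measure and $0\leq t_\alpha\leq\int|\psi_\alpha|\dd\mu$, then Jensen's inequality gives
\begin{equation}\label{avg}
\Big\|\sum t_\alpha\eta_\alpha v_\alpha\Big\|_{L^p(\Omega,B)}\leq\sup_y\Big\|\sum\psi_\alpha(y)\eta_\alpha v_\alpha\Big\|_{L^p(\Omega,B)}.
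\end{equation}
Let $\eta_\alpha'=\eta_\alpha\one_{\{|\eta_\alpha|\in U_\alpha\}}$ for some Borel sets $U_\alpha$. Then $2\eta'-\eta$ has the same law as $\eta$, so
\begin{equation}\label{trunc}
\begin{gathered}
\E\Big\|\sum\eta_\alpha'v_\alpha\Big\|\leq\E\Big\|\sum\eta_\alpha v_\alpha\Big\|,\\
\P\Big(\Big\|\sum\eta_\alpha'v_\alpha\Big\|>u\Big)\leq2\,\P\Big(\Big\|\sum\eta_\alpha v_\alpha\Big\|>u\Big).
\end{gathered}
\end{equation}
A series $\sum\eta_\alpha v_\alpha$ converges almost surely if and only if it converges in probability. If its terms are uniformly bounded, or Gaussian, it then converges in $L^1(\Omega,B)$.

For an integer $R\geq2$, put $p(R)=4d\log R\geq2d$. By Markov's inequality,
\begin{equation}\label{markov}
\|W\|_{p(R)}\leq\Lambda\quad\Longrightarrow\quad\P(|W|>et\Lambda)\leq R^{-4d}t^{-2}\quad\text{for all }t\geq1.
\end{equation}
Tameness is used only through the following standard estimates, proved in Appendix \ref{anxB}.

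\begin{lemm}\label{tame}
Let $(\eta_\alpha)$ be $b$-tame, and let $W=\sum t_\alpha\eta_\alpha$ be a finite sum with $|t_\alpha|\leq t$.
\begin{enumerate}[(a)]
\item For $p\geq2$, one has $\|W\|_p\lesssim\sqrt p\,\|W\|_2+ptb$.
\item If $R\geq2$ and $\P(|W|>u)\leq\frac1{2R}$, then $\|W\|_{p(R)}\lesssim u+tb$.
\item One has $\|W\|_2\lesssim\E\big[(\sum t_\alpha^2\eta_\alpha^2)^{1/2}\big]+tb$.
\end{enumerate}
\end{lemm}

For $D\subset A_k$, write $Y_k^D=\sum_{\alpha\in D}w_k(\alpha)\eta_\alpha$. Since $w_k\leq\rho_k^{-1/4}$, part (a) gives, for $T\geq2$,
\begin{equation}\label{far}
\|Y_k^D\|_{p(T^2)}\lesssim\sqrt{\log T}\,\sigma_k(T)+b\,T^{-1/4}\log T\qquad\text{if }D\subset A_k(T).
\end{equation}
Finally, $\sigma_k(r)$ is non-increasing in $r$, and $\sum_{\sqrt T<r\leq T}\frac1{r\sqrt{\log(1+r)}}\simeq\sqrt{\log T}$ for integers $T\geq2$. Hence, uniformly in the integer $R\geq2$,
\begin{equation}\label{cond}
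\sum_{\ell\geq0}\sqrt{\log(R^{2^\ell})}\;\sigma_k(R^{2^\ell})\lesssim S_k\lesssim\sigma_k+\sum_{\ell\geq0}2^{\ell/2}\sigma_k(2^{2^\ell}).
\end{equation}

Except in the two proofs devoted to Theorem \ref{teo} itself and in Lemma \ref{small}, the family $\eta$ below is as in Proposition \ref{quant}.

\subsection{Proof of the sufficient condition}

We begin with one cell.

\begin{lemm}\label{cell}
Fix $k\in\N^d$. For $\alpha\in A_k$, let $\psi_\alpha\in C^1([0,1]^d)$ satisfy $|\psi_\alpha|\leq1$ and $|\partial_i\psi_\alpha|\leq\rho_k(\alpha)^2$ for all $i$. Let $F=\sum_{\alpha\in A_k}w_k(\alpha)\eta_\alpha\psi_\alpha$. Then, for every integer $R\geq2$,
\[
\big\|\sup|F|\big\|_{p(R)}\lesssim\|Y_k\|_{p(R)}+S_k+b .
\]
\end{lemm}

\begin{proof}
Let $T\geq2$ be an integer and $p=p(T)$. Let $D\subset A_k\setminus A_k(T)$, and let $F^D$ be the part of $F$ indexed by $D$. Cut $[0,1]^d$ into $T^{2d}$ cubes of side $T^{-2}$. On each of them, apply the rescaled Sobolev embedding $W^{1,2d}\subset L^\infty$ and H\"older's inequality. Summing over the cubes gives
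\[
\sup|F^D|^p\leq C^pT^{2d}\int_{[0,1]^d}\Big(|F^D|+T^{-2}\sum_i|\partial_iF^D|\Big)^p .
\]
For $\alpha\in D$, both $|\psi_\alpha|$ and $T^{-2}|\partial_i\psi_\alpha|$ are at most $1$. Take expectations, apply the contraction principle at each point, and use $T^{2d/p}=e^{1/2}$. We obtain
\begin{equation}\label{block}
\big\|\sup|F^D|\big\|_{p(T)}\lesssim\|Y_k^D\|_{p(T)} .
\end{equation}
Put $R_\ell=R^{2^\ell}$. Apply \eqref{block} to $D=A_k\setminus A_k(R)$ with $T=R$, and to $D=A_k(R_\ell)\setminus A_k(R_{\ell+1})$ with $T=R_{\ell+1}$, for $\ell\geq0$. Since $p(R_{\ell+1})\geq p(R)$, the contraction principle and \eqref{far} give
\[
\big\|\sup|F|\big\|_{p(R)}\lesssim\|Y_k\|_{p(R)}+\sum_{\ell\geq0}\Big(\sqrt{\log R_\ell}\,\sigma_k(R_\ell)+b\,R_\ell^{-1/4}\log R_\ell\Big).
\]
We conclude by \eqref{cond}.
\end{proof}

\begin{proof}[Proof of $\cE\lesssim\cS+\cB+b$]
Let $u>\cB$ and $\Lambda=\cS+u+b$. Only finitely many $Y_k$ are nonzero. We may thus enumerate $\N^d$ as $k^{(1)},k^{(2)},\dots$ so that $\P(|Y_{k^{(m)}}|>u)$ is non-increasing in $m$. This probability is then at most $\frac1{4m}$, and Lemma \ref{tame}(b) gives
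\begin{equation}\label{rank}
\|Y_{k^{(m)}}\|_{p(2m)}\lesssim\Lambda .
\end{equation}

Let $X=\sum\eta_\alpha\varphi_\alpha$. Each $h_n$ is even or odd, so the supremum of $|X|$ has the same law on each orthant. It suffices to consider $\R_+^d$.

On the cell $I_l$, $l\in\N^d$, sort the indices $\alpha$ according to the vector $\nu\in\N^d$ defined by $\nu_i=\max(l_i-\kappa(\alpha_i),0)$. Fix $\nu$ and put $k=l-\nu$. The indices of class $\nu$ belong to $A_k$, and they satisfy $\kappa(\alpha_i)=k_i$ whenever $\nu_i>0$. Identify $I_l$ with $[0,1]^d$ by an affine map. By \eqref{up} and \eqref{forb}, for such indices
\[
\varphi_\alpha=Ce^{-c|\nu|}w_k(\alpha)\psi_\alpha\quad\text{on }I_l,
\]
where $\psi_\alpha$ is as in Lemma \ref{cell}. Take $\psi_\alpha=0$ for the other $\alpha\in A_k$, and let $F_{k,\nu}$ be the corresponding function $F$. Then
\[
\sup_{\R_+^d}|X|\leq C\sum_{\nu\in\N^d}e^{-c|\nu|}\sup_{k\in\N^d}\|F_{k,\nu}\|_\infty .
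\]
By Lemma \ref{cell}, \eqref{rank} and \eqref{markov}, for $t\geq1$ we have
\[
\P\Big(\sup_k\|F_{k,\nu}\|_\infty>Ct\Lambda\Big)\leq t^{-2}\sum_{m\geq1}(2m)^{-4d}\leq t^{-2}.
\]
Integrating in $t$ and summing over $\nu$ gives $\cE\lesssim\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo}, (i) $\Longrightarrow$ (ii)]
By \eqref{c1} and the Borel--Cantelli lemma, it suffices to treat $\sum\eta_\alpha\varphi_\alpha$. Fix $\delta\in(0,1)$. Since $w_k(\alpha)=1$ when $\kappa(\alpha)=k$, L\'evy's inequality \cite[Proposition 2.3]{LT} gives
\[
\P\Big(\max_{\kappa(\alpha)=k}|\eta_\alpha|>\delta\Big)\leq2\,\P(|Y_k|>\delta).
\]
By \eqref{c3}, the probability $\pi_N$ that $|\eta_\alpha|>\delta$ for some $|\alpha|>N$ therefore tends to $0$ as $N\to\infty$.

Let $D$ be a finite subset of $\{|\alpha|>N\}$, and consider the $\delta$-tame family $\eta_\alpha'=\eta_\alpha\one_{\{|\eta_\alpha|\leq\delta\}}\one_D(\alpha)$. We claim that, for $N$ large and all such $D$, it satisfies $\cS\leq\delta$ and $\cB\leq\delta$. Indeed, by \eqref{c2}, \eqref{c3} and \eqref{trunc}, there is a finite set $K_0\subset\N^d$, independent of $N$ and $D$, such that
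\[
\sup_{k\notin K_0}S_k(\eta')\leq\delta,\qquad\sum_{k\notin K_0}\P\big(|Y_k(\eta')|>\delta\big)\leq\tfrac18 .
\]
For $k\in K_0$, dominated convergence shows that $S_k(\eta')\to0$ as $N\to\infty$, uniformly in $D$. Moreover $\P(|Y_k(\eta')|>\delta)\leq S_k(\eta')^2/\delta^2$. The claim follows.

Hence $\E\|\sum\eta_\alpha'\varphi_\alpha\|_\infty\lesssim\delta$, and
\[
\P\Big(\Big\|\sum_{\alpha\in D}\eta_\alpha\varphi_\alpha\Big\|_\infty>\sqrt\delta\Big)\leq C\sqrt\delta+\pi_N .
\]
The series is thus Cauchy in probability in $C_0(\R^d)$, and so it converges almost surely.
\end{proof}

\subsection{Proof of the necessary condition}

Apply \eqref{avg} with the uniform measure on $I_k$, and use \eqref{low} in each variable. For $D\subset A_k$ and $p\geq1$, this gives
\begin{equation}\label{point}
\|Y_k^D\|_p\lesssim\max_{x\in I_k}\Big\|\sum_{\alpha\in D}\eta_\alpha\varphi_\alpha(x)\Big\|_p .
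\end{equation}
We shall also use the next lemma, proved in Appendix \ref{anxC}. It says that the Salem--Zygmund condition is necessary for trigonometric series whose spectral measure is spread out.

\begin{lemm}\label{fourier}
Let $D(2)\supset D(3)\supset\cdots$ be finite sets, and let $(a_\alpha)$ and $(\omega_\alpha)$ be real families indexed by $D(2)$. Let $L>0$, and assume that
\begin{equation}\label{spread}
\sum_{\alpha\in D(r),\ \omega_\alpha\in J}a_\alpha^2\leq L^2r^{-1/4}
\end{equation}
for every $r\geq2$ and every interval $J$ of length $1$. Then
\[
\sum_{\ell\geq0}2^{\ell/2}\Big(\sum_{\alpha\in D(2^{2^\ell})}a_\alpha^2\Big)^{1/2}\lesssim L+\E\sup_{|t|\leq1}\Big|\sum_{\alpha\in D(2)}a_\alpha\ep_\alpha e^{i\omega_\alpha t}\Big|.
\]
\end{lemm}

The following proposition is the heart of the proof.

\begin{prop}\label{lowS}
One has $\cS\lesssim\cE+b$.
\end{prop}

\begin{proof}
In Steps 1 to 3 we assume that $\eta_\alpha=\beta_\alpha\ep_\alpha$, with $\beta_\alpha$ deterministic, and we prove that $S_k\lesssim\cE$.

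\textbf{Step 1. Reductions.} Khintchine's inequality and \eqref{point} with $p=1$ give
\begin{equation}\label{var}
\sigma_l\lesssim\cE\qquad\text{for all }l\in\N^d .
\end{equation}
Fix $k$ and put $a_\alpha=w_k(\alpha)\beta_\alpha$. The set $A_k(2)$ is the union of $d$ subsets, according to the coordinate $i$ at which the maximum defining $\rho_k(\alpha)$ is attained. They are all treated in the same way, so we take $i=1$. For $r\geq2$, let
\[
D(r)=\big\{\alpha\in A_k(r):\ \beta_\alpha\neq0,\ \rho_k(\alpha)=1+\kappa(\alpha_1)-k_1\big\}.
\]
Put $\tau=\tau_{k_1}$, and define for $\alpha\in D(2)$ the local frequency
\[
\omega_\alpha=\tau\sqrt{\lambda_{\alpha_1}-k_1^s}\,.
\]
Since $\kappa(\alpha_1)\geq k_1+1$ and $s>1$, we have
\[
\lambda_{\alpha_1}-k_1^s\geq\kappa(\alpha_1)^s-k_1^s\geq(1+k_1)^{s-1}\big(\kappa(\alpha_1)-k_1\big).
\]
By \eqref{geom}, it follows that
\begin{equation}\label{freq}
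\omega_\alpha^2\gtrsim\kappa(\alpha_1)-k_1\geq1 .
\end{equation}
In view of \eqref{cond}, \eqref{var} and Lemma \ref{fourier}, it is enough to prove \eqref{spread} with $L\lesssim\cE$, together with
\begin{equation}\label{stat}
\E\sup_{|t|\leq1}\Big|\sum_{\alpha\in D(2)}a_\alpha\ep_\alpha e^{i\omega_\alpha t}\Big|\lesssim\cE .
\end{equation}

\textbf{Step 2. Proof of \eqref{stat}.} The function
\[
U(t,x)=\sum_{\alpha\in D(2)}\beta_\alpha\ep_\alpha\cos(\omega_\alpha t)\varphi_\alpha(x)
\]
solves a wave equation in the variables $(t,x_1)$:
\[
\partial_t^2U-\tau^2\partial_{x_1}^2U=-\tau^2\big(V(x_1)-k_1^s\big)U,\qquad\partial_tU(0,\cdot)=0 .
\]
By \eqref{geom}, we have $\tau^2|V(x_1)-k_1^s|\lesssim1$ when $|x_1-z_{k_1}|\leq3\tau$. For $0\leq t\leq2$, let $m(t)$ be the supremum of $|U(t,x)|$ over all $x$ such that $|x_1-z_{k_1}|\leq(3-t)\tau$. The formulas of d'Alembert and Duhamel give
\[
m(t)\leq m(0)+C\int_0^t(t-t')\,m(t')\dd t' .
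\]
By Gronwall's lemma, and since $U$ is even in $t$, we get $|U(t,x)|\lesssim\|U(0,\cdot)\|_\infty$ for $x\in I_k$ and $|t|\leq2$. Moreover $\E\|U(0,\cdot)\|_\infty\leq\cE$ by the contraction principle.

Now apply \eqref{avg} in $B=C([-2,2])$, with $v_\alpha(t)=\cos(\omega_\alpha t)$, $\psi_\alpha=\varphi_\alpha$ and the uniform measure on $I_k$. By \eqref{low},
\[
\E\sup_{|t|\leq2}\Big|\sum_{\alpha\in D(2)}a_\alpha\ep_\alpha\cos(\omega_\alpha t)\Big|\lesssim\cE .
\]
The identity $2\sin(\omega y)\sin(\omega t)=\cos(\omega(t-y))-\cos(\omega(t+y))$ then shows that, for every $y\in[0,1]$,
\[
\E\sup_{|t|\leq1}\Big|\sum_{\alpha\in D(2)}a_\alpha\ep_\alpha\sin(\omega_\alpha y)\sin(\omega_\alpha t)\Big|\lesssim\cE .
\]
By \eqref{freq}, we have $\int_0^1|\sin(\omega_\alpha y)|\dd y\gtrsim1$. A second use of \eqref{avg} removes the factors $\sin(\omega_\alpha y)$. Adding the cosine and sine series proves \eqref{stat}.

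\textbf{Step 3. Proof of \eqref{spread}.} Let $D=\{\alpha\in D(r):\omega_\alpha\in J\}$, which we may assume nonempty. Choose $\alpha'\in D$ with the smallest first coordinate. Put $\lambda=\lambda_{\alpha_1'}$ and $j=\kappa(\alpha_1')-k_1$, so that $j\geq r-1\geq r/2$.

For $\alpha\in D$ we have $\omega_{\alpha'}\leq\omega_\alpha\leq\omega_{\alpha'}+1$. The concavity of $y\mapsto y^{1/s}$ and \eqref{freq} give
\[
0\leq\frac{\lambda_{\alpha_1}^{1/s}-\lambda^{1/s}}{\lambda^{1/s}-k_1}\leq\frac{\lambda_{\alpha_1}-\lambda}{\lambda-k_1^s}=\frac{\omega_\alpha^2-\omega_{\alpha'}^2}{\omega_{\alpha'}^2}\lesssim j^{-1/2}.
\]
As $\lambda^{1/s}-k_1<j+1$, we deduce that $0\leq\kappa(\alpha_1)-\kappa(\alpha_1')\lesssim j^{1/2}$.

Consider the cell $l=(\kappa(\alpha_1'),k_2,\dots,k_d)$. Then $D\subset A_l$, and for $\alpha\in D$,
\[
\frac{w_k(\alpha)^2}{w_l(\alpha)^2}=\Big(\frac{1+\kappa(\alpha_1)-\kappa(\alpha_1')}{1+\kappa(\alpha_1)-k_1}\Big)^{1/2}\lesssim j^{-1/4}\lesssim r^{-1/4}.
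\]
Therefore $\sum_{\alpha\in D}a_\alpha^2\lesssim r^{-1/4}\sigma_l^2\lesssim r^{-1/4}\cE^2$, by \eqref{var} at the cell $l$. This is \eqref{spread}.

\textbf{Step 4. General tame families.} Conditionally on $(|\eta_\alpha|)$, the family $(\eta_\alpha)$ is of the form just treated. Applying the previous steps conditionally and taking expectations, we get
\[
\sum_{r\geq1}\frac1{r\sqrt{\log(1+r)}}\,\E\Big[\Big(\sum_{\alpha\in A_k(r)}w_k(\alpha)^2\eta_\alpha^2\Big)^{1/2}\Big]\lesssim\cE .
\]
Lemma \ref{tame}(c) with $t=r^{-1/4}$ then gives $S_k\lesssim\cE+b$.
\end{proof}

The next result completes the proof of Proposition \ref{quant}.

\begin{prop}\label{lowB}
One has $\cB\lesssim\cE+b$.
\end{prop}

\begin{proof}
Put $\Lambda=\cE+b$.

\textbf{Step 1.} We show that there is a constant $C_0$ with the following property: for every integer $R\geq2$, any set of $R^{d+1}$ elements of $\N^d$ contains some $k$ such that $\|Y_k\|_{p(R)}\leq C_0\Lambda$.

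Such a set contains $R$ distinct elements $k^{(1)},\dots,k^{(R)}$ that are congruent modulo $R\mathbb{Z}^d$. The sets $D_m=A_{k^{(m)}}\setminus A_{k^{(m)}}(R)$ are then pairwise disjoint. Hence the random functions $X_m=\sum_{\alpha\in D_m}\eta_\alpha\varphi_\alpha$ are independent. By \eqref{point}, there are deterministic points $y_m$ such that the variables $W_m=X_m(y_m)$ satisfy
\begin{equation}\label{near}
\big\|Y_{k^{(m)}}^{D_m}\big\|_{p(R)}\lesssim\|W_m\|_{p(R)} .
\end{equation}
Let $\ep_1',\dots,\ep_R'$ be independent signs, independent of $\eta$, and let $\E'$ be the expectation with respect to them. Then $W_m=\E'\big[\ep_m'\sum_l\ep_l'X_l(y_m)\big]$. By symmetry and the contraction principle,
\[
\E\max_m|W_m|\leq\E\,\E'\Big\|\sum_l\ep_l'X_l\Big\|_\infty=\E\Big\|\sum_lX_l\Big\|_\infty\leq\cE .
\]
By independence and Markov's inequality, $\prod_m\big(1-\P(|W_m|>4\cE)\big)\geq\frac34$. Thus $\sum_m\P(|W_m|>4\cE)\leq\log\frac43<\frac12$, and some $m$ satisfies $\P(|W_m|>4\cE)\leq\frac1{2R}$.

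For this $m$, Lemma \ref{tame}(b) gives $\|W_m\|_{p(R)}\lesssim\Lambda$. Write $k=k^{(m)}$. The remaining part $Y_k^{A_k(R)}$ of $Y_k$ has $L^{p(R)}$ norm $\lesssim S_k+b\lesssim\Lambda$, by \eqref{far}, \eqref{cond} and Proposition \ref{lowS}. Together with \eqref{near}, this proves the claim.

\textbf{Step 2.} For $n\geq1$, let $K_n=\{k:\|Y_k\|_{p(2^n)}>C_0\Lambda\}$. These sets increase with $n$, and $K_n$ has fewer than $2^{n(d+1)}$ elements by Step 1. If $k$ belongs to none of them, then $|Y_k|\leq C_0\Lambda$ almost surely. For $k\in K_1$, we use Chebyshev's inequality and $\|Y_k\|_2\leq S_k\lesssim\Lambda$. For $k\in K_{n+1}\setminus K_n$, we use \eqref{markov}. For $t\geq1$, this yields
\[
\sum_k\P(|Y_k|>etC_0\Lambda)\lesssim t^{-2}\Big(1+\sum_{n\geq1}2^{(n+1)(d+1)}2^{-4dn}\Big)\lesssim t^{-2}.
\]
The sum is at most $\frac14$ when $t$ is a large enough constant.
\end{proof}

To undo the truncations we need one more lemma.

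\begin{lemm}\label{small}
Let $(\zeta_\alpha)$ be independent symmetric variables with $|\zeta_\alpha|\leq1$ and $\sum\E[\zeta_\alpha^2]<+\infty$. Then $S_k(\zeta)$ and $Y_k(\zeta)$ satisfy \eqref{c2} and \eqref{c3}.
\end{lemm}

\begin{proof}
Put $v_\alpha=\E[\zeta_\alpha^2]$ and $v=\sum v_\alpha$. We have $\sigma_k(r)^2\leq r^{-1/2}\sum_{\alpha\in A_k}v_\alpha$. The last sum is finite and tends to $0$ as $|k|\to\infty$, which gives \eqref{c2}. By the inequalities of Rosenthal and H\"older,
\[
\E[Y_k^6]\lesssim\sum_{\alpha\in A_k}w_k(\alpha)^6v_\alpha+\Big(\sum_{\alpha\in A_k}w_k(\alpha)^2v_\alpha\Big)^3\leq(1+v^2)\sum_{\alpha\in A_k}w_k(\alpha)^6v_\alpha .
\]
For each $\alpha$, the sum of $w_k(\alpha)^6$ over those $k$ with $\alpha\in A_k$ is at most $(\sum_{j\geq1}j^{-3/2})^d$. Hence $\sum_k\E[Y_k^6]<+\infty$, which gives \eqref{c3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo}, (ii) $\Longrightarrow$ (i)]
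By (ii) and \eqref{trunc}, the series converges almost surely in any fixed order, so its terms tend to $0$. Since $\|h_\alpha\|_\infty\simeq M_\alpha$, the Borel--Cantelli lemma gives
\begin{equation}\label{terms}
\sum_\alpha\P(M_\alpha|Z_\alpha|>\delta)<+\infty\qquad\text{for all }\delta>0 .
\end{equation}
In particular \eqref{c1} holds. Thus $\sum\eta_\alpha\varphi_\alpha$ converges almost surely. Its terms are uniformly bounded, so it also converges in $L^1(\Omega,C_0(\R^d))$.

Fix $\delta\in(0,1)$, and let $\eta_\alpha'=\eta_\alpha\one_{\{|\eta_\alpha|\leq\delta\}}\one_{\{|\alpha|>N\}}$. By \eqref{trunc}, for $N$ large enough we have $\E\|\sum_{\alpha\in D}\eta_\alpha'\varphi_\alpha\|_\infty\leq\delta$ for all finite sets $D$. Apply Proposition \ref{quant} with $b=\delta$, and let $D$ increase to $\N^d$. Monotone convergence and Fatou's lemma give
\[
\sup_kS_k(\eta')\leq C\delta,\qquad\sum_k\P\big(|Y_k(\eta')|>C\delta\big)\leq\tfrac14 .
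\]
By \eqref{terms}, Lemma \ref{small} applies to $\zeta=\eta-\eta'$. Since $S_k(\eta)\leq S_k(\eta')+S_k(\zeta)$ and $Y_k(\eta)=Y_k(\eta')+Y_k(\zeta)$, every $S_k(\eta)$ is finite, and
\[
\limsup_{|k|\to\infty}S_k(\eta)\leq C\delta,\qquad\sum_k\P\big(|Y_k(\eta)|>(C+1)\delta\big)<+\infty .
\]
As $\delta$ is arbitrary, \eqref{c2} and \eqref{c3} follow.
\end{proof}

\section{Proof of Proposition \ref{airy}}\label{proofairy}

\subsection{Preliminaries}

We use the classical Liouville--Green energy argument. Fix $n$, and write $h=h_n$, $\lambda_n=u^s$ and $\kappa=\lfloor u\rfloor$. Since $\lambda_n\geq\lambda_0>0$, we have $u\simeq1+\kappa$. Put
\[
q=\lambda_n-V,\qquad Q=|q|+u^{s-1},\qquad G=Q^{1/2}h^2+Q^{-1/2}h'^2 ,
\]
so that $h''=-qh$. If $x\in[0,z_{\kappa+1}]$ and $V(x)=v^s$, then $v\lesssim u$, and hence $|q(x)|\simeq u^{s-1}|u-v|$. Let $k\leq\kappa$ and $j=\kappa-k$. Using \eqref{geom} and $1\leq\frac{1+\kappa}{1+k}\leq1+j$, we obtain on $I_k$
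\begin{equation}\label{Q}
Q\simeq u^{s-1}(1+j),\qquad(1+j)^{1/2}\lesssim\tau_kQ^{1/2}\lesssim(1+j)^{s/2}\leq(1+j)^2 .
\end{equation}

\begin{lemm}\label{energy}
One has $G\simeq G(0)$ on $[0,z_{\kappa+1}]$.
\end{lemm}

\begin{proof}
\textbf{Step 1.} Let $L$ be a large fixed integer, and suppose that $\kappa>L$. On $[0,z_{\kappa-L}]$ we have $q\gtrsim Lu^{s-1}$ and, by \eqref{geom}, $V'\lesssim u^{3(s-1)/2}$. For $L$ large enough, the function $\theta=V'/(2q^{3/2})$ therefore takes values in $[0,1]$ on this interval. It is non-decreasing because $V$ is convex. Set
\[
G_0=q^{1/2}h^2+q^{-1/2}h'^2,\qquad G_1=G_0-\theta hh' .
\]
From $h''=-qh$ we get $G_0'=\theta(h'^2-qh^2)=\theta(hh')'$, and so $G_1'=-\theta'hh'$. Since $|hh'|\leq G_0/2$, we have $G_0/2\leq G_1\leq3G_0/2$ and $|G_1'|\leq\theta'G_1$. Hence $e^{-1}\leq G_1/G_1(0)\leq e$. As $G\simeq G_0\simeq G_1$ here, the claim holds on $[0,z_{\kappa-L}]$.

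\textbf{Step 2.} There remain at most $L+1$ cells. Put $\mu=u^{(s-1)/2}$. On these cells $Q\simeq\mu^2$, and their total length is $\lesssim\mu^{-1}$. The function $G_2=\mu h^2+\mu^{-1}h'^2$ is comparable to $G$ there, and $|G_2'|\leq(\mu+|q|/\mu)G_2\lesssim\mu G_2$. Gronwall's lemma concludes the proof.
\end{proof}

Put $M=G(0)^{1/2}u^{(1-s)/4}$. We first prove the three estimates for $h/M$ in place of $\varphi_n$.

\subsection{Proof of \eqref{up} and \eqref{low}}

Lemma \ref{energy} and \eqref{Q} give, at every point of $I_k$,
\begin{equation}\label{amp}
|h|+Q^{-1/2}|h'|\simeq M(1+j)^{-1/4}.
\end{equation}
Together with \eqref{Q}, this proves \eqref{up}.

By \eqref{Q}, we can cut $I_k$ into intervals $J$ of equal length $|J|\simeq Q^{-1/2}$. On each of them, a standard interpolation inequality and the bound $|h''|\leq Q|h|$ give
\[
\sup_J\big(|h|+|J|\,|h'|\big)\lesssim\frac1{|J|}\int_J|h|+|J|\int_J|h''|\lesssim\frac1{|J|}\int_J|h| .
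\]
By \eqref{amp}, the left-hand side is $\gtrsim M(1+j)^{-1/4}$. Averaging over $J$ proves \eqref{low}.

\subsection{Proof of \eqref{forb}}

On $[z_{\kappa+1},\infty)$ we have $q<0$. There $h^2$ is convex and integrable, so it decreases to $0$. After a change of sign, $h$ is thus positive, decreasing and convex on this half-line. By \eqref{amp} with $j=0$, we get $h+\tau_{\kappa+1}|h'|\lesssim M$ on it. This settles the case $k=\kappa+1$.

Let $k\geq\kappa+2$. On $[z_k,\infty)$ we have $-q\geq k^s-(k-1)^s\geq c^2\tau_k^{-2}$ for some constant $c>0$. The maximum principle gives $h(x)\leq h(z_k)e^{-c(x-z_k)/\tau_k}$ for $x\geq z_k$. In particular $h(z_{k+1})\leq e^{-c}h(z_k)$, and so $h(z_k)\lesssim Me^{-c(k-\kappa)}$. By convexity, $|h'|\leq h(z_{k-1})/\tau_{k-1}$ on $I_k$. This proves \eqref{forb}.

Finally, $h$ is even or odd, so the three estimates for $h/M$ imply that $\|h\|_\infty\simeq M$. They therefore hold for $\varphi_n$. For Hermite functions, the identities
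\[
h_{2m}(0)^2=\pi^{-1/2}4^{-m}\binom{2m}m,\qquad h_{2m+1}'(0)^2=2(2m+1)h_{2m}(0)^2
\]
give $G(0)\simeq1$. Hence $\|h_n\|_\infty\simeq u^{-1/8}=(2n+1)^{-1/12}$, as stated in the introduction.

\appendix

\section{Proof of Theorem \ref{thm.gauss} and of its corollaries}\label{anxA}

\begin{proof}[Proof of Theorem \ref{thm.gauss}]
We shall use the inequality $M_\alpha|c_\alpha|\leq\sigma_{\kappa(\alpha)}\leq S_{\kappa(\alpha)}$. It shows that \eqref{c2} implies $M_\alpha c_\alpha\to0$. The almost sure uniform convergence of either series also implies $M_\alpha c_\alpha\to0$.

(a) Let $\eta_\alpha=M_\alpha c_\alpha g_\alpha$, without truncation. By the Gaussian tail estimates, \eqref{c3} is equivalent to the convergence of $\sum_k\exp(-\delta/\sigma_k^2)$ for all $\delta>0$. For $N$ large, the family $\eta_\alpha\one_{\{|\alpha|>N\}}$ is $\delta$-tame. We repeat the two proofs of Theorem \ref{teo}, dropping the factor $\one_{\{|\eta_\alpha|\leq\delta\}}$ from the definition of $\eta'$. In the first proof, $\pi_N$ no longer appears. In the second, $\zeta$ has finitely many nonzero terms, so $S_k(\zeta)$ is finite for all $k$, and $S_k(\zeta)$ and $Y_k(\zeta)$ vanish for $|k|$ large.

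(b) Apply Proposition \ref{quant} with $b=\max M_\alpha|c_\alpha|$. We have $b\leq\cS$, and $b\lesssim\cE$ by the contraction principle. Thus $\cE\simeq\cS+\cB$. Let $g$ be a standard Gaussian variable. If $u>\cB$, then $m\,\P(\sigma_m^*|g|>u)\leq\frac14$, whence $\sigma_m^*\sqrt{\log(1+m)}\lesssim u$. Conversely, if $\sigma_m^*\sqrt{\log(1+m)}\leq u$ for all $m$, then $\sum_k\P(|Y_k|>4u)\leq2\sum_{m\geq1}(1+m)^{-8}\leq\frac14$. This proves \eqref{twosided}.

(c) Changing finitely many $c_\alpha$ affects neither the convergence nor the conditions. We may therefore assume that $M_\alpha|c_\alpha|\leq1$ for all $\alpha$, and apply Theorem \ref{teo}. It remains to rewrite \eqref{c3}. Let $a=(w_k(\alpha)M_\alpha c_\alpha)_{\alpha\in A_k}$. Write $a=a'+a''$ with $\|a'\|_{\ell^1}\leq\delta$ and $\|a''\|_{\ell^2}=\sigma_{k,\delta}$. Hoeffding's inequality gives
\[
\P\big(|Y_k|>\delta+\sqrt{2\delta}\big)\leq2\exp(-\delta/\sigma_{k,\delta}^2).
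\]
So the condition in (c) implies \eqref{c3}. For the converse we use the theorem of Montgomery-Smith \cite{Mo}: there is an absolute constant $C$ such that, for all $a\in\ell^2$ and $t>0$,
\[
\P\Big(\sum a_\alpha\ep_\alpha\geq C^{-1}\inf_{a=a'+a''}\big(\|a'\|_{\ell^1}+t\|a''\|_{\ell^2}\big)\Big)\geq C^{-1}e^{-Ct^2}.
\]
If $\sigma_{k,\delta}>0$, take $t=\sqrt{\delta/C}/\sigma_{k,\delta}$. The infimum is then at least $\delta'=\min(\delta,\sqrt{\delta/C})$. Hence $\exp(-\delta/\sigma_{k,\delta}^2)\leq C\,\P(|Y_k|\geq\delta'/C)$, which is summable under \eqref{c3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The assumption implies \eqref{c1} and $\sum\E[\eta_\alpha^2]<+\infty$. The first statement thus follows from Lemma \ref{small} and Theorem \ref{teo}. The second follows from $M_\alpha^2\lesssim(1+|\alpha|)^{-1/6}$. For the last, take $c_\alpha=1/M_\alpha$ along a sparse enough sequence of indices $\alpha=(n,0,\dots,0)$, and $c_\alpha=0$ otherwise. The weighted sum is finite, but the terms of $\sum c_\alpha\ep_\alpha h_\alpha$ do not tend to $0$ uniformly.
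\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Put $T(y)=\sum_{1+n\geq y}(1+n)^{-d/2}\|f_n\|_{L^2}^2$. By condensation, \eqref{sz} is equivalent to $\sum_\ell2^{\ell/2}T(2^{2^\ell})^{1/2}<+\infty$. It is therefore unchanged if $T(y)$ is replaced by $T(cy)$ or $T(cy^2)$ with $c>0$, and it implies that $T(y)\log y\to0$. For $\alpha\in A_k$, \eqref{Q} gives
\begin{equation}\label{weight}
M_\alpha^2w_k(\alpha)^2\simeq\prod_{i=1}^d\Big(2\alpha_i+1-k_i^{3/2}+(2\alpha_i+1)^{1/3}\Big)^{-1/2}.
\end{equation}
For $k=0$, this is $\gtrsim(1+|\alpha|)^{-d/2}$. Moreover $\alpha\in A_0(r)$ as soon as $1+|\alpha|\geq2dr^2$. Hence $\sigma_0(r)^2\gtrsim T(2dr^2)$, and the finiteness of $S_0$ implies \eqref{sz}.

For the sufficiency, put $m_i=\alpha_i-\lceil(k_i^{3/2}-1)/2\rceil\in\N$. Then \eqref{weight} is $\lesssim\prod_i(1+m_i)^{-1/2}$. If $d\geq2$, the sum of this product over $|\alpha|=n$ is $\lesssim(1+n)^{d/2-1}$. If $d=1$, its sum over $N\leq\alpha<2N$ is $\lesssim\sqrt N$. Also, $\alpha\in A_k(r)$ implies $1+|\alpha|\gtrsim|k|+r$. In both cases, the assumption on $(c_\alpha)$ thus gives
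\[
\sigma_k(r)^2\lesssim K\,T\big(c(|k|+r)\big)
\]
for some $c>0$. Condition \eqref{c2} follows from \eqref{sz} by dominated convergence. Moreover $\sigma_k^2\log|k|\to0$ and $\sigma_{k,\delta}\leq\sigma_k$, so Theorem \ref{thm.gauss} applies to both series.
\end{proof}

\section{Proof of Lemma \ref{tame}}\label{anxB}

In the Gaussian case, (a) and (b) follow from $\|W\|_p\simeq\sqrt p\,\|W\|_2$ and the Gaussian tail estimates. In the bounded case, (a) is Bernstein's inequality.

For (b) in the bounded case, we use the argument of Hoffmann-J\o rgensen (see \cite[Proposition 6.7]{LT}). Let $W^*$ be the largest modulus of a partial sum of $W$, and let $y\geq0$. The first partial sum whose modulus exceeds $y$ has modulus at most $y+tb$. By independence and L\'evy's inequality, the later increments exceed $u$ in modulus with conditional probability at most $2\P(|W|>u)\leq1/R$. Hence
\[
\P(W^*>y+tb+u)\leq R^{-1}\P(W^*>y).
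\]
By induction, $\P(|W|>m(u+tb))\leq R^{-m}$ for all $m\in\N$. For $p=p(R)$ we have $(m+1)^p=R^{4d\log(m+1)}\leq R^{C+m/2}$. Therefore
\[
\E[|W|^p]\leq(u+tb)^p\sum_{m\geq0}(m+1)^pR^{-m}\leq4R^C(u+tb)^p .
\]
Since $R^{1/p}=e^{1/(4d)}$, (b) follows.

For (c), we may assume that $\|W\|_2>tb$. Let $\Sigma=\sum t_\alpha^2\eta_\alpha^2$, so that $\E[\Sigma]=\|W\|_2^2$. In the bounded case, $\E[\Sigma^2]\leq\E[\Sigma]^2+t^2b^2\E[\Sigma]\leq2\E[\Sigma]^2$. In the Gaussian case, $\E[\Sigma^2]\leq3\E[\Sigma]^2$. H\"older's inequality $\E[\Sigma]\leq\E[\Sigma^{1/2}]^{2/3}\E[\Sigma^2]^{1/3}$ then gives $\|W\|_2\leq\sqrt3\,\E[\Sigma^{1/2}]$.

\section{Proof of Lemma \ref{fourier}}\label{anxC}

Let $N(u)$ be the least number of closed balls of radius $u$ needed to cover $[-1,1]$ for the pseudo-distance
\[
\Delta(t,t')=\Big(\sum_{\alpha\in D(2)}a_\alpha^2\,|e^{i\omega_\alpha t}-e^{i\omega_\alpha t'}|^2\Big)^{1/2}.
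\]
We use the lower bound of Marcus and Pisier for random Fourier series on the group $\R$ (see \cite[Chapter I]{MP} or \cite[Section 13.1]{LT}). It states that, with an absolute constant,
\begin{equation}\label{mp}
\int_0^\infty\sqrt{\log N(u)}\dd u\lesssim\E\sup_{|t|\leq1}\Big|\sum_{\alpha\in D(2)}a_\alpha\ep_\alpha e^{i\omega_\alpha t}\Big|.
\end{equation}
It is usually stated for distinct frequencies, and the general case reduces to that one. Indeed, the terms with a common frequency add up to $(\sum a_\alpha^2)^{1/2}\xi$, where $\xi$ is symmetric and $\E|\xi|\gtrsim1$. This grouping does not change $\Delta$, and \eqref{avg} allows us to replace $\xi$ by a sign.

\textbf{Step 1.} Fix $r\geq2$, and put
\[
\sigma(r)^2=\sum_{\alpha\in D(r)}a_\alpha^2,\qquad\Phi(t)=\sum_{\alpha\in D(r)}a_\alpha^2e^{i\omega_\alpha t}.
\]
Assume that $\sigma(r)>0$. Bound $\one_{[-2,2]}$ by a fixed Schwartz function, expand the square and use \eqref{spread}. This gives
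\[
\int_{-2}^2|\Phi|^2\lesssim\sum_{\alpha,\alpha'\in D(r)}\frac{a_\alpha^2a_{\alpha'}^2}{(1+|\omega_\alpha-\omega_{\alpha'}|)^2}\lesssim L^2r^{-1/4}\sigma(r)^2 .
\]
We have $\Delta(t,t')^2\geq2\big(\sigma(r)^2-|\Phi(t-t')|\big)$. So $\Delta(t,t')\leq\sigma(r)$ implies $|\Phi(t-t')|\geq\sigma(r)^2/2$. By Chebyshev's inequality, a ball of radius $\sigma(r)$ in $[-1,1]$ has Lebesgue measure $\lesssim L^2r^{-1/4}\sigma(r)^{-2}$. Consequently, there is an absolute constant $C_1$ such that
\begin{equation}\label{cover}
\sigma(r)\geq C_1Lr^{-1/16}\quad\Longrightarrow\quad N(\sigma(r))\geq r^{1/8}.
\end{equation}

\textbf{Step 2.} Let $R_\ell=2^{2^\ell}$. Put $u_\ell=\sigma(R_\ell)$ if $\sigma(R_\ell)\geq C_1LR_\ell^{-1/16}$, and $u_\ell=0$ otherwise. By \eqref{cover}, $\log N(u)\gtrsim2^\ell$ whenever $0<u<u_\ell$. A geometric sum is controlled by its largest term, so
\[
\sum_{\ell\geq0}2^{\ell/2}\one_{\{u<u_\ell\}}\lesssim\sqrt{\log N(u)}\qquad(u>0).
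\]
Integrating in $u$, we obtain
\[
\sum_{\ell\geq0}2^{\ell/2}\sigma(R_\ell)\leq\sum_{\ell\geq0}2^{\ell/2}\big(u_\ell+C_1LR_\ell^{-1/16}\big)\lesssim\int_0^\infty\sqrt{\log N(u)}\dd u+L .
\]
The lemma now follows from \eqref{mp}.

\end{document}
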